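# Isomorph invariance of sheared glassy systems: error bounds for arbitrarily slow shear

Claude

*Autonomous unpublished manuscript*

## Abstract

The stress statistics of a steadily sheared Lennard-Jones glass collapse approximately along isomorphs, but the existing theory assumes exact hidden scale invariance and gives no error estimate. We derive such an estimate for Brownian dynamics with Lees-Edwards boundary conditions. It holds for any particle number, positive temperature, strain rate and finite change of state point. The error is controlled by the residual energy left by density scaling, the work dissipated per unit strain, and the strain-integrated fluctuations of the observable. Bounds based on forces contain a factor $\dot\gamma^{-1/2}$ that diverges for slow shear, and ours does not. The result covers the flow stress and, at finite resolution in the strain interval, the stress autocorrelation, the distribution of stress changes and the intermediate scattering function. The proof reads a trajectory of one state point on a strain clock that is allowed to lag. An example shows that the leading term is sharp up to a constant. The bounds are too conservative to certify the percent-level collapse seen in simulations.

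## I. Introduction

Many simple liquids and solids have curves in their phase diagram, called isomorphs, along which structure and dynamics change little in reduced units [1,2]. The evidence extends to sheared liquids [3] and to athermal plastic flow [4]. Jiang, Weeks and Bailey [5] extended it to the Kob-Andersen glass at finite temperature. For density changes of about 10% they found good collapse of the flow stress, the distribution of stress changes and the particle displacements, with a small drift in the stress autocorrelation.

Two later papers define the present state of the problem. Dyre [6] derived invariance out of equilibrium, assuming that hidden scale invariance is exact. Jiang *et al.* [7] showed numerically that it is not exact. Over large density changes the flow stress and peak stress cannot both be matched, and criteria based on energies and on forces [8] give different isomorphs. Neither paper bounds the error of approximate invariance.

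General response inequalities [9,10] supply a bound in terms of the mismatch of reduced forces. That mismatch is paid for per unit time, whereas a sheared glass forgets its past per unit strain. The resulting bound therefore grows as $\dot\gamma^{-1/2}$ in the glassy regime. Bounds in terms of entropy production avoid this factor, but they concern perturbations of the mobility [11–13]. Without time-dependent driving, a change of energy can be traded for a change of mobility [14,15]. At an imposed strain rate the trade fails, because it also alters the clock that drives the strain.

We remove this obstacle by letting the strain clock lag and adding a feedback that keeps the lag small. The feedback costs a fixed amount of entropy per unit strain. This construction and the resulting bounds are, to our knowledge, new. The other ingredients are established: the time change just mentioned, the use of trial currents [16], the logarithmic transformation [17], and the entropy balance of a system coupled to a memory [18].

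Section II recalls isomorph theory and Sec. III defines the dynamics. Section IV proves a general comparison between two flowing states. Section V turns it into explicit bounds, and Sec. VI shows their sharpness. Section VII discusses consequences and limitations, and Sec. VIII concludes.

## II. Isomorph theory

### A. Reduced units

Lengths are measured in units of $\rho^{-1/3}$ and energies in units of $k_BT$. For Brownian particles of mobility $\mu$ the time unit is $\rho^{-2/3}/(\mu k_BT)$. We write $u=U/k_BT$ for the reduced potential energy and $\tilde\sigma=\sigma/\rho k_BT$ for the reduced shear stress. From here on $\dot\gamma$ is the reduced strain rate, and it is the same at all state points being compared.

### B. Identifying isomorphs

Consider a curve with slope $\gamma=d\ln T/d\ln\rho$, parametrized by $\theta=\ln\rho$. The virial is $W=\partial U/\partial\theta$ at fixed reduced coordinates. The reduced potential therefore changes at the rate

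$$Y=\frac{W-\gamma U}{k_BT}. \tag{1}$$

A constant, or a periodic function of strain alone, may be subtracted from $Y$ without affecting the motion. We call $Y$ the residual energy. Its variance is smallest for

$$\gamma=\frac{\langle\Delta U\Delta W\rangle}{\langle(\Delta U)^2\rangle},\qquad \langle(\Delta Y)^2\rangle=(1-R^2)\frac{\langle(\Delta W)^2\rangle}{(k_BT)^2}, \tag{2}$$

where $R$ is the correlation coefficient of $U$ and $W$. In equilibrium, $d\langle A\rangle/d\theta=-\langle\Delta A\,\Delta Y\rangle$, so a small residual implies approximate invariance. We seek the corresponding statement under shear.

## III. Dynamics and observables

Let $S_\varepsilon=1+\varepsilon\,\hat x\hat y^{T}$ be the shear matrix at strain $\varepsilon$, acting on every particle. The co-moving coordinates $q=S_\varepsilon^{-1}\tilde{\mathbf R}$ lie on a fixed torus, and the physical gradient is $\nabla=S_\varepsilon^{-T}\nabla_q$. With strain as the time variable, the dynamics has generator

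$$\partial_\varepsilon+\dot\gamma^{-1}\left(\nabla^2-\nabla u\cdot\nabla\right). \tag{3}$$

Lees-Edwards periodicity means $u(q,\varepsilon+1)=u(S_1q,\varepsilon)$. All observables, maps and auxiliary functions below are taken to respect it.

We assume only that $u$ is smooth. This includes the Kob-Andersen mixture with a smoothed cutoff and a core capped at an arbitrarily high energy. The steady state is then unique, since the diffusion is nondegenerate on a compact space. Angle brackets denote an expectation averaged over a strain $H\to\infty$. The work per unit strain, in units of $k_BT$, is

$$w=\langle\partial_\varepsilon u\rangle=N\langle\tilde\sigma\rangle. \tag{4}$$

To include quantities involving two strains, we attach a chain of $n$ filters to a smooth function $f(q,\varepsilon)$:

$$\frac{dm_j}{d\varepsilon}=\kappa(m_{j-1}-m_j),\qquad m_0=f,\qquad K\equiv n\kappa . \tag{5}$$

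Then $m_n$ is the value of $f$ a strain $x$ earlier, averaged over a gamma distribution of $x$ with mean $n/\kappa$ and relative width $n^{-1/2}$.

An observable is any smooth function $A(q,\varepsilon,m)$, with $K=0$ if no filters are used. The choice $f=\tilde\sigma$, $A=\tilde\sigma m_n$ gives the stress autocorrelation. Sines and cosines of multiples of $\tilde\sigma$ give the characteristic function of stress changes. Sines and cosines of a transverse coordinate give the self-intermediate scattering function.

The fluctuations of $A$ are described by

$$\psi(\lambda)=\limsup_{H\to\infty}\frac1H\ln\sup\mathbb E\exp\Big(\lambda\int_{\varepsilon_0}^{\varepsilon_0+H}A\,d\varepsilon\Big), \tag{6}$$

where the supremum is over starting states and $\varepsilon_0$. The associated rate function is $I(\alpha)=\sup_\lambda[\lambda\alpha-\psi(\lambda)]$.

Let $\chi$ be twice the integral of the autocovariance of $A$ over positive strain intervals. Let $\chi^*$ be the smallest number such that $\psi(\lambda)\le\lambda\langle A\rangle+\chi^*\lambda^2/2$ for all $\lambda$. For the stress, $\chi$ is of the order of the variance times the decay strain. Reference [5] found that strain to lie between 0.01 and 0.035 at all the rates analyzed.

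## IV. Comparing two flowing states

### A. The lagging clock

Let $u_1$ and $u_2$ be the reduced potentials of two state points. We run system 1 and read its trajectory as a candidate trajectory of system 2, making two choices.

The first is a smooth family of orientation-preserving diffeomorphisms $q'=\Phi(q,\varepsilon)$. Ordinary density scaling corresponds to $\Phi=\mathrm{id}$.

The second is a smooth function $\Lambda(q,\varepsilon,\eta)$, which defines a new strain label $\varepsilon'=\varepsilon+\eta$ through

$$\frac{d\eta}{d\varepsilon}=e^{-\Lambda}-1. \tag{7}$$

We require $\Lambda\ge0$ at $\eta=a$ and $\Lambda\le0$ at $\eta=-a$. The lag then obeys $|\eta|\le a$, and consequently

$$\langle e^{-\Lambda}\rangle=1. \tag{8}$$

The choice $a=0$, $\Lambda=0$ is allowed, and $\eta$ is then dropped.

The filters run on the new clock, $dm_j/d\varepsilon=\kappa e^{-\Lambda}(m_{j-1}-m_j)$, with $m_0=f(q',\varepsilon')$. The resulting prediction for system 2 is

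$$A^*=\langle e^{-\Lambda}A(q',\varepsilon',m)\rangle. \tag{9}$$

Averages involving $\eta$ and $m$ may be taken along any sequence $H\to\infty$ for which they converge.

With $w$ evaluated in system 1, define

$$J=S_{\varepsilon'}\frac{\partial\Phi}{\partial q}S_\varepsilon^{-1},\qquad c=S_{\varepsilon'}\partial_\varepsilon\Phi,\qquad M=e^{\Lambda/2}J-e^{-\Lambda/2}J^{-T},$$

$$\Psi=u_2(q',\varepsilon')-\ln\det J-u_1(q,\varepsilon)-\Lambda,\qquad \Sigma=w+K+\langle e^{-\Lambda}\partial_\eta\Lambda\rangle. \tag{10}$$

Here $\Psi$ is the part of the energy mismatch absorbed by neither the map nor the clock.

**Result 1.** *Define $\mathcal C$ by*

$$2\sqrt{\mathcal C}=\sup\|M\|\,\sqrt\Sigma+\dot\gamma^{-1/2}\big\langle e^{-\Lambda}|J^{-T}\nabla\Psi|^2\big\rangle^{1/2}+\dot\gamma^{1/2}\big\langle e^{\Lambda}|c|^2\big\rangle^{1/2}, \tag{11}$$

*where $\|\cdot\|$ is the operator norm. For every observable,*

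$$I_2(A^*)\le\mathcal C,\qquad\text{and hence}\qquad|\langle A\rangle_2-A^*|\le\sqrt{2\chi_2^*\,\mathcal C}. \tag{12}$$

The proof occupies the next two subsections.

### B. Entropy balance

Write $z=(\eta,m)$ and $dz/d\varepsilon=b$. These variables remain in a fixed bounded box. Start $(q,z)$ from a smooth density $P$ supported in that box. The density stays smooth because the stochastic equations have smooth coefficients. Define

$$v=-\nabla\ln P-\nabla u_1,\qquad \mathcal DX=\nabla\cdot X-\nabla u_1\cdot X.$$

The ratio $|\nabla P|^2/P$ is bounded for such a density, so $v$ is square integrable. Integration by parts in $q$ gives, for any smooth vector field $X(q,\varepsilon,z)$,

$$\mathbb E[\mathcal DX]=\mathbb E[v\cdot X]. \tag{13}$$

The Fokker-Planck equation reads $\partial_\varepsilon P=-\dot\gamma^{-1}\nabla\cdot(Pv)-\partial_z\cdot(Pb)$. For the free energy $F=\int P(\ln P+u_1)$ it yields

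$$\frac{dF}{d\varepsilon}=\mathbb E[\partial_\varepsilon u_1]-\dot\gamma^{-1}\mathbb E|v|^2-\mathbb E[\partial_z\cdot b].$$

Zeros of $P$ are handled by adding a small constant inside the logarithm and letting it vanish.

The equations for $\eta$ and $m$ give $\partial_z\cdot b=-e^{-\Lambda}(\partial_\eta\Lambda+K)$. Moreover $F$ is bounded below, because $u_1$ is bounded and the support has bounded volume. Averaging over strain and using Eq. (8), we obtain

$$\langle|v|^2\rangle\le\dot\gamma\,\Sigma. \tag{14}$$

Thus $v$ remains of order $\dot\gamma^{1/2}$, even though it is conditioned on variables that remember the trajectory.

### C. Derivation of the comparison

Fix $\lambda$ and $H$, and set

$$\phi(q',\varepsilon',m)=\ln\mathbb E_2\exp\Big(\lambda\int_{\varepsilon'}^{H+a}A\Big),$$

for system 2 started from the indicated state. Let $\nabla'=S_{\varepsilon'}^{-T}\nabla_{q'}$ and $Z=\nabla'\phi$, and let $b_2$ be the right-hand side of Eq. (5). The Feynman-Kac equation becomes

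$$(\partial_{\varepsilon'}+b_2\cdot\partial_m)\phi=-\lambda A-\dot\gamma^{-1}\left(\nabla'\cdot Z-\nabla'u_2\cdot Z+|Z|^2\right). \tag{15}$$

Now evaluate $\phi$ along the trajectory of system 1, read as in Sec. IV A. The chain rule gives $\nabla\phi=J^TZ$, and $d\varepsilon'/d\varepsilon=e^{-\Lambda}$. By Itô's formula, the drift of $\phi$ per unit $\varepsilon$ is

$$\mathcal G\phi=\dot\gamma^{-1}\mathcal D(J^TZ)+c\cdot Z+e^{-\Lambda}(\partial_{\varepsilon'}+b_2\cdot\partial_m)\phi. \tag{16}$$

A divergence transforms as $\nabla'\cdot Z=\nabla\cdot(J^{-1}Z)+\nabla\ln\det J\cdot J^{-1}Z$. Together with the definition of $\Psi$, this gives

$$e^{-\Lambda}(\nabla'\cdot Z-\nabla'u_2\cdot Z)=\mathcal D(e^{-\Lambda}J^{-1}Z)-e^{-\Lambda}(J^{-T}\nabla\Psi)\cdot Z. \tag{17}$$

No gradient of $\Lambda$ remains outside $\mathcal D$. This is why the part of the mismatch assigned to the clock enters through its size and not through its force.

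Insert Eqs. (15) and (17) into Eq. (16), take the expectation, and apply Eq. (13). The result is

$$\mathbb E[\mathcal G\phi+\lambda e^{-\Lambda}A]=\dot\gamma^{-1}\,\mathbb E\big[e^{-\Lambda/2}\,Q\cdot Z-e^{-\Lambda}|Z|^2\big]\le\frac{\mathbb E|Q|^2}{4\dot\gamma}, \tag{18}$$

where

$$Q=Mv+e^{-\Lambda/2}J^{-T}\nabla\Psi+\dot\gamma\,e^{\Lambda/2}c.$$

Integrate Eq. (18) from $\varepsilon=0$ to $H$ and divide by $H$. At the upper limit $|\phi|\le2a|\lambda|\max|A|$, so that term vanishes as $H\to\infty$. At the lower limit $\limsup\phi/H\le\psi_2(\lambda)$. The triangle inequality and Eq. (14) give $\langle|Q|^2\rangle/4\dot\gamma\le\mathcal C$. Therefore

$$\lambda A^*\le\psi_2(\lambda)+\mathcal C\qquad\text{for all real }\lambda. \tag{19}$$

This is the first statement in Eq. (12). The second follows on inserting the quadratic bound for $\psi_2$ and optimizing over $\lambda$. ∎

## V. Shear deformation: bounds on the stress statistics

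### A. Finite changes of state point

We now take $\Phi=\mathrm{id}$ and construct the clock explicitly. Put

$$D=u_2-u_1-g(\varepsilon),\qquad s=\partial_\varepsilon u_2-s_0,$$

where the smooth periodic function $g$ and the constant $s_0$ are arbitrary. Choose thresholds $\delta\ge0$ and $p\ge1$, and set $a=\delta/2p$. Configurations exceeding the thresholds are accounted for by

$$\Omega=|\nabla D|\,\mathbf 1_{|D|\ge\delta}+\int_{-a}^a\big(|\nabla s|\,\mathbf 1_{|s|\ge p}\big)(q,\varepsilon+x)\,dx, \tag{20}$$

with $\nabla$ taken in the cell at strain $\varepsilon$.

**Result 2.** *For every $N$, $T>0$ and $\dot\gamma>0$,*

$$|\langle A\rangle_2-\langle A\rangle_1|\le B+\sqrt{2\chi_2^*}\;e^{2\delta}\left[2\delta\sqrt{w+4p+K}+\sqrt{\frac{\langle\Omega^2\rangle_1}{4\dot\gamma}}\right], \tag{21}$$

*where*

$$B=(e^{3\delta}-1)\,\mathrm{sd}_1(A)+e^{3\delta}\Big\langle\max_{|x|\le a}|A(q,\varepsilon+x,m)-A(q,\varepsilon,m)|\Big\rangle_1+L\big[a\max|\partial_\varepsilon f|+n(e^{3\delta}-1)\,\mathrm{osc}\,f\big]. \tag{22}$$

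*Here $\mathrm{sd}$ is the standard deviation, $\mathrm{osc}\,f=\max f-\min f$, and $L$ is the Lipschitz constant of $A$ in $m$ for the maximum norm. If $|D|<\delta$ and $|s|<p$ everywhere, then $\Omega=0$ and the strain rate does not appear explicitly.*

To prove this, let $[x]_\delta$ denote $x$ clipped to $[-\delta,\delta]$, and take

$$\Lambda=[D]_\delta+\int_0^\eta\big([s(q,\varepsilon+x)]_p+3p\big)\,dx. \tag{23}$$

The corners of the clipping function are rounded by mollification. The rounding is removed in the final inequality, and this accounts for the non-strict inequalities in Eq. (20).

By construction $2p\le\partial_\eta\Lambda\le4p$. Hence $\Lambda$ has the required signs at $\eta=\pm a$, and $|\Lambda|\le\delta+4pa=3\delta$. By Eq. (8), $\Sigma\le w+K+4p$.

Apart from terms independent of $q$,

$$\Psi=D-[D]_\delta+\int_0^\eta(s-[s]_p)\,dx,$$

so $|\nabla\Psi|\le\Omega$. We also have $c=0$ and $J=S_\eta$, which gives

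$$M=2\sinh(\Lambda/2)+\eta\big(e^{\Lambda/2}\hat x\hat y^T+e^{-\Lambda/2}\hat y\hat x^T\big).$$

It follows that $\|M\|\le(3\delta+a)e^{3\delta/2}\le4\delta e^{2\delta}$ and $e^{-\Lambda/2}\|J^{-T}\|\le(1+a)e^{3\delta/2}\le e^{2\delta}$. Equation (11) then gives

$$\sqrt{\mathcal C}\le e^{2\delta}\Big[2\delta\sqrt{w+4p+K}+\big(\langle\Omega^2\rangle_1/4\dot\gamma\big)^{1/2}\Big]. \tag{24}$$

It remains to compare $A^*$ with $\langle A\rangle_1$. Let $m$ be the ordinary filters of system 1 and $m'$ those on the lagging clock. By Eq. (8),

$$A^*-\langle A\rangle_1=\big\langle(e^{-\Lambda}-1)(A-\langle A\rangle_1)\big\rangle+\big\langle e^{-\Lambda}[A(q,\varepsilon',m')-A(q,\varepsilon,m)]\big\rangle.$$

The first average and the shift of $\varepsilon$ in the second give the first two terms of $B$. For the filters, $e_j=m_j'-m_j$ satisfies

$$\frac{de_j}{d\varepsilon}=-\kappa e^{-\Lambda}\big[e_j-e_{j-1}-(1-e^{\Lambda})(m_{j-1}-m_j)\big],\qquad |e_0|\le a\max|\partial_\varepsilon f|.$$

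Therefore $\limsup|e_j|\le\limsup|e_{j-1}|+(e^{3\delta}-1)\,\mathrm{osc}\,f$, which gives the last term of $B$. Combining this with Eqs. (12) and (24) proves Eq. (21). ∎

Equation (21) compares the same function $A$ at both state points. For stress statistics one uses the stress of system 2, so that $\langle A\rangle_1$ is obtained from uniformly scaled configurations of system 1. The two reduced stresses differ by the explicit quantity $\partial_\varepsilon(u_2-u_1)/N$.

### B. Drift along an isomorph

For small steps, $\chi^*$ can be replaced by the measurable variance $\chi$. Let $A=A(q,\varepsilon)$, choose $y\ge0$ and $p\ge1$, and define

$$\Omega_1=|\nabla Y|\,\mathbf 1_{|Y|\ge y}+\frac yp\,|\nabla s|\,\mathbf 1_{|s|\ge p}.$$

**Result 3.** *Along any smooth curve in the density-temperature plane,*

$$\left|\frac{d\langle A\rangle}{d\ln\rho}\right|\le y\left[3\,\mathrm{sd}(A)+\frac{\langle|\partial_\varepsilon A|\rangle}{2p}+\sqrt{8\chi(w+4p)}\right]+\sqrt{\frac{\chi\langle\Omega_1^2\rangle}{2\dot\gamma}}. \tag{25}$$

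*For the reduced flow stress, take $A=\tilde\sigma$ and replace the left side by $|d\langle\tilde\sigma\rangle/d\ln\rho-\langle\partial_\varepsilon Y\rangle/N|$.*

To see this, note that $e^{\psi}$ is the simple, isolated principal eigenvalue of the Feynman-Kac operator over one Lees-Edwards period. It is therefore smooth in $\lambda$ and $\theta$, with

$$\psi=\lambda\langle A\rangle+\chi\lambda^2/2+O(\lambda^3).$$

For a step $\Delta\theta$ we have $D=Y\Delta\theta+O(\Delta\theta^2)$. Choose $\delta=y|\Delta\theta|$, so that $\limsup\Omega/|\Delta\theta|\le\Omega_1$. Insert Eq. (24) into Eq. (19) with $\lambda$ proportional to $\Delta\theta$, use $|A^*-\langle A\rangle_1|\le B$, and let $\Delta\theta\to0$. Optimizing the constant of proportionality gives Eq. (25). The extra term for the flow stress is the explicit derivative $\partial_\theta\tilde\sigma$. ∎

Three cases are of interest.

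1. **Force bound.** At $y=0$ the right side is $(\chi\langle|\nabla Y|^2\rangle/2\dot\gamma)^{1/2}$. This is the known response inequality [9,10]. Optimizing $y$ can only improve on it.

2. **Energy bound.** When $y$ and $p$ exceed the maxima of $|Y|$ and $|s|$, the last term vanishes. At fixed $N$, the quantities $y$, $p$ and $w$ are then at most of order $1/T$. The coefficient of $\sqrt\chi$ is thus $O(T^{-3/2})$ for all strain rates. In the force bound it is proportional to $\dot\gamma^{-1/2}$, which is exponentially large in $1/T$ when the shear is slow enough to probe activated processes.

3. **Gaussian tails.** Assume in addition that $Y$ and $s$ have Gaussian tails, and that their gradients have bounded fourth moments. Place the thresholds at $\sqrt{8\ln(1/\dot\gamma)}$ standard deviations. The Cauchy-Schwarz inequality then gives $\langle\Omega_1^2\rangle=O(\dot\gamma^2)$. Up to logarithms, the bound is proportional to $\mathrm{sd}(Y)$, and hence to $\sqrt{1-R^2}$ measured in the flowing state.

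## VI. Sharpness: a driven particle

In equilibrium the drift is at most $\max|Y|\,\mathrm{sd}(A)$. The following example shows that under shear the additional term $y\sqrt{\chi(w+4p)}$ is needed. It uses an external potential, which Results 1–3 allow.

Consider the vorticity coordinate $\tilde z$ of one particle. For a positive integer $\nu$, put $t=2\pi\nu\varepsilon$ and $x=\tilde z\sqrt{2\pi\nu\dot\gamma}$. The generator becomes $2\pi\nu(\partial_t+\partial_x^2-u'\partial_x)$. Let $x$ have period $2\pi/k$, with $1/k$ a large integer, and take

$$u=\beta\cos x\cos t+\theta\,Y,\qquad Y=\sin kx\,\sin x\,\sin t,\qquad A=\cos kx. \tag{26}$$

At $\theta=0$ we have $\langle A\rangle=0$. Let $\varphi$ be the periodic solution of $(\partial_t+\partial_x^2-u'\partial_x)\varphi=-A$. Linear response and the martingale formula for the variance give

$$\frac{d\langle A\rangle}{d\theta}=-\langle Y'\varphi'\rangle,\qquad \chi=\frac{\langle\varphi'^2\rangle}{\pi\nu}.$$

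The mean drift vanishes by reflection symmetry. Standard periodic homogenization [19] then yields

$$\varphi'=-\frac{(1+\xi')\sin kx}{kd}+O(1),\qquad d=\langle(1+\xi')^2\rangle,$$

where $\xi$ is the $2\pi$-periodic solution of $(\partial_t+\partial_x^2-u'\partial_x)\xi=u'$. Consequently,

$$\frac{d\langle A\rangle}{d\theta}=\frac{c_0}{2kd}+O(1),\qquad \chi=\frac{1+O(k)}{2\pi\nu dk^2},\qquad c_0=\langle(1+\xi')\cos x\sin t\rangle. \tag{27}$$

To first order in $\beta$, the steady density is proportional to $1-\frac\beta2\cos x\,(\cos t+\sin t)$, and $\xi'=\frac\beta2\cos x\,(\cos t-\sin t)$. Hence $c_0=-\beta/4+O(\beta^2)$, which is nonzero for small fixed $\beta>0$.

For $2\pi\nu\beta\ge1$ we may take $y\downarrow1$ and $p\downarrow2\pi\nu\beta$, and $w\le2\pi\nu\beta$. Therefore

$$\liminf_{k\to0}\frac{|d\langle A\rangle/d\theta|}{y\sqrt{\chi(w+4p)}}\ge\frac{|c_0|}{2\sqrt{5\beta d}}>0, \tag{28}$$

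independently of $\dot\gamma$ and $\nu$.

The first two terms of Eq. (25) stay bounded, while the true drift grows as $1/k$. No bound of the equilibrium form can therefore hold under driving, and the square-root term is attained up to a constant. Physically, the residual pumps the particle slightly in each cycle, and the effect accumulates over the memory of the observable.

## VII. Discussion

### A. Implications for generating isomorphs

Reference [5] proposed generating isomorphs from fluctuations in the sheared steady state and asked for a theoretical justification. Result 3 provides one. For Gaussian tails its leading part is proportional to $\mathrm{sd}(Y)$, which is minimized by Eq. (2) evaluated in the flowing state. No equilibrium reference state or assumption about aging is required.

The force bound is instead minimized by $\gamma=\langle\nabla U\cdot\nabla W\rangle/\langle|\nabla U|^2\rangle$. This is the infinitesimal form of the modified force method of Ref. [7]. The two competing criteria are thus limits of one inequality, and neither is guaranteed to cancel the drift exactly.

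For a 10% compression, Ref. [7] reports temperature ratios of 1.609 and 1.637 from these criteria, and 1.623 from matching the flow stress. Our bounds do not imply that the matching value lies between the other two.

### B. Nonaffine isomorphs

Result 1 also allows maps other than uniform scaling, as in targeted free-energy perturbation [20]. Suppose that $u_2\circ\Phi-\ln\det J-u_1$ depends on strain alone. Taking $\Lambda=0$ gives

$$2\sqrt{\mathcal C}=\sup\|J-J^{-T}\|\,\sqrt{w+K}+\sqrt{\dot\gamma\langle|c|^2\rangle}. \tag{29}$$

If $\|J-J^{-T}\|$ is bounded, $\langle|c|^2\rangle=O(N)$ and $\chi^*=O(1/N)$, the error in Eq. (12) is bounded uniformly in $N$ and in slow strain rates. This requires no correlation between $U$ and $W$.

The distinction matters in a cold glass. In a simple crystal the term of $W$ linear in the displacements cancels [21], but in a disordered solid it generally survives. For a harmonic well with Hessian $\mathsf H$, it contributes $\nabla W\cdot\mathsf H^{-1}\nabla W/k_BT$ to the variance of $Y$. Thus $R\to0$ on cooling, while $T\gamma^2(R^{-2}-1)$ tends to a constant. The first row of Table I in Ref. [5] is consistent with this. That combination equals 1.19 at $T=0.1$ and 1.30 at $T=0.55$, although $R^{-2}-1$ differs by a factor of almost five.

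Within the well, the whole mismatch is removed by a map that moves one minimum onto the other and satisfies $J\tilde{\mathsf H}_2J=\tilde{\mathsf H}_1$. Here $J$ is positive definite and $\tilde{\mathsf H}_i$ are the reduced Hessians, with translations omitted. This map is unchanged when both temperatures are lowered by the same factor. This suggests why the lower $R$ of the cold glass did not spoil the collapse in Ref. [5]. It is not a proof, since we have not extended the map across plastic events.

### C. Limitations and future improvements

1. The proofs concern Brownian steady states. References [5,7] used inertial SLLOD dynamics, for which the time change does not apply directly.
2. The fluctuations $\chi$ and $\chi^*$ are inputs to the bounds on averages. Only the statement $I_2(A^*)\le\mathcal C$ is free of them.
3. For an intensive observable with ordinary fluctuations, the energy bound grows as $\sqrt N$. The force bound is independent of $N$ but grows as $\dot\gamma^{-1/2}$. Uniformity in both is obtained only under the hypothesis leading to Eq. (29).
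4. At the parameters of Ref. [5] the bounds far exceed the observed deviations. They do not determine the sign or size of the drift in the stress autocorrelation.

## VIII. Conclusion

We have bounded the failure of isomorph invariance for a steadily sheared Brownian glass, without assuming exact hidden scale invariance. The bound applies to finite changes of state point and to the stress statistics studied in Ref. [5], at finite strain resolution. Its essential feature is that the residual energy is paid for per unit of strain, through the dissipation, and not per unit of time. This removes the slow-shear divergence of force-based bounds and supports generating isomorphs from steady-state fluctuations. The term that distinguishes the bound from its equilibrium counterpart is necessary and is sharp up to a constant.

## References

1. N. Gnan, T. B. Schrøder, U. R. Pedersen, N. P. Bailey and J. C. Dyre, J. Chem. Phys. **131**, 234504 (2009).
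2. T. B. Schrøder and J. C. Dyre, J. Chem. Phys. **141**, 204502 (2014).
3. L. Separdar, N. P. Bailey, T. B. Schrøder, S. Davatolhagh and J. C. Dyre, J. Chem. Phys. **138**, 154505 (2013).
4. E. Lerner, N. P. Bailey and J. C. Dyre, Phys. Rev. E **90**, 052304 (2014).
5. Y. Jiang, E. R. Weeks and N. P. Bailey, Phys. Rev. E **100**, 053005 (2019); arXiv:1908.06722.
6. J. C. Dyre, J. Chem. Phys. **153**, 134502 (2020); arXiv:2008.02590.
7. Y. Jiang, E. R. Weeks and N. P. Bailey, Phys. Rev. E **107**, 014610 (2023); arXiv:2205.04340.
8. T. B. Schrøder, Phys. Rev. Lett. **129**, 245501 (2022).
9. P. Dupuis, M. A. Katsoulakis, Y. Pantazis and P. Plecháč, SIAM/ASA J. Uncertain. Quantif. **4**, 80 (2016).
10. A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).
11. K. Ptaszyński, T. Aslyamov and M. Esposito, Phys. Rev. Lett. **133**, 227101 (2024).
12. H.-M. Chun, E. Kwon, H. Park and J. S. Lee, arXiv:2601.16387.
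13. T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.
14. J. A. Owen, T. R. Gingrich and J. M. Horowitz, Phys. Rev. X **10**, 011066 (2020).
15. Q. Gao, H.-M. Chun and J. M. Horowitz, arXiv:2112.05796.
16. T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).
17. W. H. Fleming, Appl. Math. Optim. **4**, 329 (1978).
18. J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).
19. A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, 1978).
20. C. Jarzynski, Phys. Rev. E **65**, 046122 (2002).
21. N. P. Bailey, U. R. Pedersen, N. Gnan, T. B. Schrøder and J. C. Dyre, J. Chem. Phys. **129**, 184508 (2008).
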